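# Edge Currents Stabilize and Destabilize Condensates in Chiral Active Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge currents that depend on the orientation of an interface can shape condensates into polygons. Wang, Pietzonka and Jülicher obtained these shapes from an effective interface potential, but this construction does not decide whether a condensate relaxes to them. Here, we analyze the dynamics of their thin-interface transport law, which has no evident free energy. We prove that the steady condensate is unique and locally attracting at every size if the potential has a mirror axis. This covers all sinusoidal $n$-fold currents with $n\ge3$. For generic potentials without a mirror axis, we prove stability of small and large condensates, and we obtain the $n-3$ exponentially small relaxation rates of a large $n$-gon. Stability does not hold in general. For every $n\geq3$, we construct an edge current whose only steady shape is unstable at an intermediate size, and we show that stability can be lost only through an oscillatory mode.

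## I. Introduction

Active systems that break mirror symmetry commonly transport material along their boundaries [1,2]. In a phase-separated system, such edge currents act on the interface that carries them, and they compete with capillarity in setting its shape.

Wang, Pietzonka and Jülicher found faceted condensates in a lattice gas with biased rotations and in a chiral extension of Model B [3]. They mapped the steady contour to the trajectory of a particle in an effective potential, and they analyzed the stability of straight interfaces. Related chiral field theories show fingering of circular droplets [4] and splitting of elongated ones [5]. Orientation-dependent currents are also familiar from crystal surfaces, where they select slopes [6] and, under electromigration, produce oscillating islands in simulations [7]. For passive surface diffusion [8], the stability of circles is a theorem [9]. To our knowledge, no corresponding result exists for closed contours faceted by an edge current.

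In this work, we extend the construction of Ref. [3] from steady contours to their dynamical selection. We factorize the linearized dynamics into two second-order problems, to which the oscillation theory of Gantmacher and Krein [10] applies. This yields stability far from the circular limit, explicit relaxation rates, and a counterexample to unconditional stability. All statements concern the thin-interface law with transport along the interface, and they are proven in the appendices.

## II. Interface dynamics and steady contours

We consider a simple closed contour $\mathbf X(s)$ with counterclockwise arclength $s$, tangent $(\cos\theta,\sin\theta)$, outward normal $\mathbf N=(\sin\theta,-\cos\theta)$ and curvature $\kappa=\partial_s\theta$. The transport law of Ref. [3] and mass conservation give the current and the normal velocity,

$$
j=-\beta\,\partial_s\kappa+j_A(\theta),\qquad v_N=-\partial_s j .\tag{1}
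$$

Here $\beta>0$ is the capillary coefficient. The active current $j_A$ is smooth and has period $a=2\pi/n$, with $n\ge3$. The dynamics conserves the enclosed area.

With $j^*$ the angular average of $j_A$, the effective potential and the first integral of steady contours are [3]

$$
V(\theta)=\frac1\beta\int_0^\theta(j^*-j_A)\,d\theta',\qquad \frac{\kappa^2}{2}+V(\theta)=\mathcal E .\tag{2}
$$

A strictly convex contour can be parameterized by $\theta$. Its support function $h=\mathbf X\cdot\mathbf N$ determines the radius of curvature $\rho=1/\kappa=h+h''$, where primes denote $\theta$-derivatives. Since $\partial_th=v_N$ and $\partial_s=\kappa\,\partial_\theta$, Eq. (1) becomes

$$
\partial_th=\beta\kappa\left(\frac{\kappa^2}{2}+V\right)''.\tag{3}
$$

We perturb a steady $h$ by $u(\theta)e^{-\beta\sigma t}$. The amplitude of the change in $\kappa^2/2$ is $-p$, with $p=\kappa^3(u+u'')$. The linearized dynamics therefore takes the form

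$$
u''+u=\rho^3p,\qquad p''=\sigma\rho\,u,\tag{4}
$$

with $2\pi$-periodic $u$ and $p$. This problem is in general not self-adjoint. Translations and a change of area give three neutral modes. We call a condensate *stable* if every nonzero eigenvalue has $\operatorname{Re}\sigma>0$.

**Result 1.** *For every area there is exactly one steady contour, up to translation, and it is strictly convex. The eigenvalue $\sigma=0$ always has algebraic multiplicity three. If the condensate is stable, any contour with a sufficiently $C^4$-close support function evolves for all times and converges exponentially, in $C^3$, to a steady contour of its own area.*

The first sentence makes precise the uniqueness asserted in Ref. [3]. The proof is given in Appendix A.

## III. Stability of polygonal condensates

The potential has a *mirror axis* if $V(\theta_0+x)=V(\theta_0-x)$ for some $\theta_0$. This axis may be tilted against an underlying lattice, so the orientation of the condensate can still be chiral.

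We call the potential *generic* if it attains its global maximum at only one angle $\theta^*$ per period, with

$$
c^2\equiv-V''(\theta^*)=j_A'(\theta^*)/\beta>0 .\tag{5}
$$

Lower local maxima are allowed. Generic potentials form an open and dense set.

**Result 2.** *The steady condensate is stable in each of the following cases.*

*(a) $V$ has a mirror axis, and the area is arbitrary. All eigenvalues are then real.*

*(b) $V$ is generic, and the area is sufficiently large.*

*(c) $V$ is arbitrary, and the area is sufficiently small.*

*(d) $V$ is sufficiently $C^2$-close to a given generic potential with a mirror axis, and the area is arbitrary.*

Case (a) is proven in Appendix B, case (c) in Appendix C, and cases (b) and (d) in Appendices D and E.

The currents $j_A=\zeta(j_0-\cos n\theta)$ of Ref. [3] give $V=\zeta\sin(n\theta)/(n\beta)$, which has a mirror axis. Their steady polygons are thus locally attracting for every $n\ge 3$, every activity and every size. By (d), this remains true when weak higher harmonics of the same period remove the mirror axis.

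The stability does not follow from the criterion $j_A'>0$ for straight interfaces [3]. A closed contour contains every orientation, including those with $j_A'<0$, and in a large condensate these lie in the corners. Appendix D shows that an isolated corner has no growing localized mode, whatever its symmetry.

## IV. Slow relaxation of large condensates

For a generic potential, let $\delta=[2(\mathcal E-\max V)]^{1/2}$ be the smallest curvature and $n\ell$ the perimeter. Large condensates have $\delta\to0$, with $\ln\delta^2=-c\ell+O(1)$. We label modes by $k=0,\dots,n-1$ according to $u(\theta+a)=e^{ika}u(\theta)$.

**Result 3.** *As $\ell\to\infty$, each sector $k=2,\dots,n-2$ contains one eigenvalue*

$$
\sigma_k=\frac{2c\,\delta^2}{\ell}\,\frac{(1-\cos ka)(\cos a-\cos ka)}{a\sin a}\,[1+o(1)] .\tag{6}
$$

*All other nonzero eigenvalues satisfy $|\sigma|\ell/\delta^2\to\infty$.*

The proof is given in Appendix C. The slow modes displace the facets parallel to themselves. A triangle has none, because any such displacement is a combination of a translation and a dilation.

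As an example, take $j_A=\zeta(j_0-\cos4\theta)$. Then $c^2=4|\zeta|/\beta$ and $\kappa^2=\delta^2+(c/2)^2\sin^2 2(\theta-\theta^*)$. The side length is a complete elliptic integral, $\ell=(2/c)\ln(2c/\delta)+o(1)$. A slightly rectangular condensate therefore returns to a square at the rate

$$
\beta\sigma_2=\frac{32\beta c^3}{\pi\ell}\,e^{-c\ell}\,[1+o(1)] .\tag{7}
$$

Exponentially weak interactions are familiar from kinks in one-dimensional phase separation [11], where they drive coarsening. Here all corners turn in the same direction, and their interaction restores the regular polygon.

## V. Unstable chiral shapes

Without a mirror axis, the effective potential can predict a shape that is not selected by the dynamics.

**Result 4.** *For every $n\ge3$ there is a smooth $n$-fold symmetric current, with a generic potential, whose steady condensate at some area has a real eigenvalue $\sigma<0$. For any $n$-fold symmetric current, a change of stability with area requires a pair of eigenvalues $\pm i\omega$ with $\omega\ne0$.*

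The construction is given in Appendix F. In each period, the contour has two long sides and two short but much flatter sides, arranged without mirror symmetry. The first equation in (4) propagates perturbations between them by sinusoids, and the second by linear functions. For suitable angles these two responses have opposite signs, so capillary transport amplifies the perturbation.

By Result 2, the same current has stable condensates at small and at large area. Its instability is thus confined to intermediate sizes, and it sets in through an oscillatory mode.

## VI. Discussion

We have shown that the effective interface potential predicts an attracting shape at every size when it has a mirror axis, and at small and large sizes when it is generic. These conditions cannot simply be dropped, since some currents have an unstable steady shape and no other steady shape of the same area. The stability of large polygons is also weak: for $n\ge4$, unequal sides relax on a time scale that grows exponentially with their length.

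Our results are local in shape space and rest on Eq. (1), which describes transport dominated by the interface. We have not derived this law from the lattice gas or from Model B. With an appreciable bulk mobility, a nonuniform interfacial chemical potential also drives bulk fluxes, and these are not included. Two questions remain open within Eq. (1): whether a potential with only one maximum and one minimum per period can be unstable, and which nonlinear motion follows the instability.

## Appendix A: Steady contours and neutral modes

*Uniqueness.* On a steady contour, $j$ is constant and $\beta\,\partial_s^2\theta=j_A(\theta)-j$. Multiplying by $\partial_s\theta$ and integrating around the contour gives $j=j^*$, and hence Eq. (2). Since $\theta$ takes every value, $\mathcal E\ge\max V$. Equality would place the trajectory at a rest point of this differential equation and make $\theta$ constant. Thus $\mathcal E>\max V$ and $\rho=[2(\mathcal E-V)]^{-1/2}$.

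The $a$-periodic Green's function of $\partial_\theta^2+1$ is

$$
\Gamma(x)=\frac{\cos(x-a/2)}{2\sin(a/2)}>0,\qquad 0\le x\le a .\tag{A1}
$$

For each $\mathcal E>\max V$, the convolution $h=\Gamma*\rho>0$ over one period is the support function of a closed steady contour. Its area $A=\frac12\oint h\rho\,d\theta$ obeys $dA/d\mathcal E=-\oint h\rho^3d\theta<0$.

The area vanishes as $\mathcal E\to\infty$. It diverges as $\mathcal E\to\max V$, because $\max V-V$ vanishes at least quadratically at a maximum, so that $\int_0^a\rho\,d\theta$ and $\min h$ diverge. Every area therefore occurs exactly once.

*Neutral modes.* For $\sigma=0$, Eq. (4) makes $p$ constant. The kernel is then spanned by the translations $\mathbf e\cdot\mathbf N$ and by

$$
H=\Gamma*\rho^3=-\partial_{\mathcal E}h>0 .\tag{A2}
$$

A generalized eigenvector, which can be taken real, would satisfy $p''=\rho(\alpha H+\mathbf e\cdot\mathbf N)$ with $p=\kappa^3(u+u'')$. Since $\oint\rho\mathbf N\,d\theta=0$, integration gives $\alpha=0$.

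Suppose that $\mathbf e\neq0$. Choose the constant $p_0$ such that $f=\rho^3(p-p_0)$ has zero mean. The function $\rho^3p=u+u''$ is orthogonal to $\cos\theta$ and $\sin\theta$, and so is $\rho^3$, by symmetry. Hence $f$ is nonzero and orthogonal to $1,\cos\theta,\sin\theta$. By the Sturm–Hurwitz theorem, it changes sign at least four times. By Rolle's theorem, so does $p''$. But $\rho\,\mathbf e\cdot\mathbf N$ changes sign only twice. Thus $\sigma=0$ is semisimple, with multiplicity three.

*Nonlinear stability.* We use Theorem 2.1 of Ref. [12]. It concerns quasilinear equations with $C^1$ coefficients and maximal $L_q$-regularity, and it makes three assumptions on an equilibrium:

1. The nearby equilibria form a $C^1$ manifold tangent to the kernel of the linearization.
2. Zero is a semisimple eigenvalue.
3. The remaining spectrum has $\operatorname{Re}\sigma>0$.

It concludes that solutions starting nearby in the trace space exist globally and converge exponentially to an equilibrium.

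Equation (3) reads $\partial_th+\beta\kappa^4h''''=F(\theta,h,h',h'',h''')$, with smooth coefficients for $h+h''>0$. Its principal part is elliptic on the circle, so it has maximal regularity and the spectrum is discrete. For $q>5$, the trace space $W_q^{4-4/q}$ contains $C^4$ and embeds in $C^3$. The equilibria form a three-parameter family in $(\mathcal E,\mathbf e)$, whose tangent space is the kernel found above. The theorem therefore applies to every stable condensate, and area conservation identifies the limit.

*A spectral bound.* Multiplying the second equation in (4) by $\bar u$ and integrating twice by parts gives

$$
\sigma\oint\rho|u|^2=\oint\rho^3|p|^2-\oint\bar up .\tag{A3}
$$

Normalize $\oint\rho|u|^2=1$ and set $P^2=\oint\rho^3|p|^2$. If $\operatorname{Re}\sigma\le0$, then $|\sigma-P^2|\geq\max(|\sigma|,P^2)$. With the Cauchy–Schwarz inequality,

$$
\max(|\sigma|,P^2)\le\Big|\oint\bar up\Big|\le\kappa_{\max}^2P,\qquad\text{so that}\quad|\sigma|\le\kappa_{\max}^4 .\tag{A4}
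$$

## Appendix B: Potentials with a mirror axis

We use the following consequence of Gantmacher–Krein theory [10].

**Lemma.** *Let $L_1,L_2$ be regular Sturm–Liouville operators on a compact interval, both positive definite under Dirichlet conditions. Let $w_1,w_2$ be positive continuous functions. If $L_1f=w_1g$ and $L_2g=\sigma w_2f$ have a nontrivial solution with $f=g=0$ at both ends, then $\sigma$ is real and positive.*

Indeed, the Green's functions of $L_1$ and $L_2$ are oscillation kernels, and so is their composition with a positive weight. An oscillation kernel, whether symmetric or not, has only positive eigenvalues [10].

Set $\theta_0=0$ and $b=\pi/n<\pi/2$. Then $\rho$ is even about both $0$ and $b$. Let $(u,p)$ solve Eq. (4) with $\sigma\ne0$.

*Case 1: $u$ is not even about one of these two axes.* The odd parts of $u$ and $p$ about that axis solve Eq. (4) and vanish at both ends of an interval of length $\pi$.

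Replace $u''+u$ by $u''+\tau^2u$, with $0<\tau<1$. The lemma applies with $f=u$, $g=-p$, $L_1=-\partial_\theta^2-\tau^2$ and $L_2=-\partial_\theta^2$. The characteristic determinant of this boundary-value problem, which is entire in $\sigma$ and continuous in $\tau$, thus has only positive zeros.

At $\tau=1$ the determinant does not vanish identically. Odd reflection turns any solution into a periodic one, and Eq. (A4) excludes $\sigma<-\kappa_{\max}^4$. By Hurwitz's theorem, the zeros at $\tau=1$ lie in $[0,\infty)$. Hence $\sigma>0$.

*Case 2: $u$ is even about both axes.* Then $u'$, $p'$ and $H'$ vanish at $0$ and $b$. We remove the neutral mode by defining $z=Hu'-H'u$. From $H''+H=\rho^3$ we get $z'=\rho^3(Hp-u)$, that is,

$$
p=\frac uH+\frac{z'}{\rho^3H},\qquad \Big(\frac uH\Big)'=\frac z{H^2}.
$$

With $g=-p'$, Eq. (4) gives

$$
L_1z\equiv-\Big(\frac{z'}{\rho^3H}\Big)'-\frac z{H^2}=g,\qquad
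L_2g\equiv-\Big(\frac{g'}{\rho H}\Big)'=\frac{\sigma z}{H^2},\tag{B1}
$$

and $z=g=0$ at both ends. Moreover $z\not\equiv0$, since otherwise $u\propto H$ and $\sigma=0$.

The operator $L_2$ is positive definite. For $L_1$, the choice $u=\sin\theta$, $p=0$ gives a solution $z_0=H\cos\theta-H'\sin\theta$ of $L_1z_0=0$. It satisfies $z_0'=-\rho^3\sin\theta\le0$ and $z_0(b)=H(b)\cos b>0$, so it is positive on $[0,b]$. By Jacobi's criterion, $L_1$ is positive definite. The lemma gives $\sigma>0$, which proves Result 2(a).

## Appendix C: Continuity of the spectrum and slow modes

For positive $a$-periodic measures $m_1,m_3$, consider

$$
u''+u=p\,m_3,\qquad p''=\sigma u\,m_1 .\tag{C1}
$$

Let $\mathsf T(\sigma)$ be the transfer matrix of $(u,u',p,p')$ over one period, starting from a point that carries no atom. Define $\Delta_k(\sigma)=\det[\mathsf T(\sigma)-e^{ika}]$.

For $m_1=\rho\,d\theta$ and $m_3=\rho^3d\theta$, the zeros of the entire functions $\Delta_k$ are the eigenvalues of Eq. (4), counted with algebraic multiplicity [13]. Dividing the two measures by positive constants multiplies all eigenvalues by the product of these constants.

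*Continuity.* If the measures converge weakly, then $\Delta_k$ converges locally uniformly. To see this, write Eq. (C1) as Volterra equations with the kernels $\sin(\theta-x)$ and $\theta-x$, which vanish at $x=\theta$. Gronwall's inequality gives uniform Lipschitz bounds on $u$ and $p$. By the Arzelà–Ascoli theorem and uniqueness, they converge to the solution of the limiting equations. Their derivatives converge at the endpoint, because it carries no atom. Hurwitz's theorem then gives convergence of the zeros, whenever the limit does not vanish identically.

*Small condensates.* Stability is an open property of $\rho$ in the uniform norm. Indeed, eigenvalues with $\operatorname{Re}\sigma\le0$ are bounded by Eq. (A4), so for shapes approaching a stable one they can accumulate only at zero. There the total multiplicity is three, and the neutral modes exhaust it.

The circle $\rho=1$ has eigenvalues $l^2(l^2-1)$ with $l\in\mathbb Z$, and is stable. Since $\sqrt{2\mathcal E}\,\rho\to1$ uniformly as $\mathcal E\to\infty$, Result 2(c) follows.

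*Large condensates.* Place the global maxima of a generic $V$, which we call nodes, at the multiples of $a$. Near a node, $\kappa^2=\delta^2+c^2\theta^2+O(|\theta|^3)$. As $\delta\to0$,

$$
\ell=\int_0^a\rho\,d\theta=\frac2c\ln\frac1\delta+O(1),\qquad R\equiv\int_0^a\rho^3d\theta=\frac{2+o(1)}{c\,\delta^2}.\tag{C2}
$$

Away from the nodes $\rho$ stays bounded. Both $\rho\,d\theta/\ell$ and $\rho^3d\theta/R$ therefore converge to unit masses at the nodes, and the rescaled eigenvalue is $\tilde\sigma=\sigma\ell R$.

In the limit, $p$ is linear and $u$ is sinusoidal between nodes. Since $a<\pi$, both are determined by their nodal values. In sector $k$, the jumps of their derivatives give

$$
-\frac{2(\cos a-\cos ka)}{\sin a}\,u(0)=p(0),\qquad-\frac{2(1-\cos ka)}{a}\,p(0)=\tilde\sigma\,u(0).
$$

A nontrivial solution exists only at

$$
\tilde\sigma=s_k\equiv\frac{4(1-\cos ka)(\cos a-\cos ka)}{a\sin a}.\tag{C3}
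$$

The limiting $\Delta_k$ is affine in $\tilde\sigma$, which enters through a single rank-one jump. Its zero is thus simple, and each sector has exactly one eigenvalue for which $\sigma\ell R$ stays bounded.

For $k=0,1,n-1$, we have $s_k=0$, and this eigenvalue is the exact neutral one. For all other $k$, we have $s_k>0$. Together with Eq. (C2), this proves Result 3.

## Appendix D: Stability of a single corner

At $\delta=0$, the interval $0<\theta<a$ describes one corner between two infinite facets. We show that Eq. (4) has no nontrivial solution there with

$$
\operatorname{Re}\sigma\le0,\qquad\int_0^a\big(\rho|u|^2+\rho^3|p|^2\big)\,d\theta<\infty .\tag{D1}
$$

Note that $\rho$ diverges as the inverse distance to either end. If $\sigma=0$, then $p$ is linear and must vanish at both ends, so $p=0$. Then $u$ is a sinusoid vanishing at both ends, so $u=0$ because $a<\pi$.

For $\sigma\notin[0,\infty)$, we use the arclength $s\in\mathbb R$ and set $w=\rho p$, $J=p'$ and $B=\kappa'$. Equation (4) becomes

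$$
u_s=v,\quad v_s=w+Bv-\kappa^2u,\quad w_s=J-Bw,\quad J_s=\sigma u .\tag{D2}
$$

As $s\to\pm\infty$, we have $\kappa\to0$ and $B\to\mp c$ exponentially. The limiting solutions $e^{\nu s}$ satisfy $\nu^2(\nu^2-c^2)=\sigma$, which has two roots in each open half-plane.

The system thus has exponential dichotomies on both half-lines. The values at $s=0$ of the solutions that decay at $\pm\infty$ form planes $E_\pm(\sigma)$, analytic in $\sigma$. Condition (D1) means $u,w\in L^2(ds)$. This forces exponential decay, since the $L^2$ norms of $u$ and $w$ on a unit interval control all four components there.

A solution satisfying (D1) therefore gives a zero of the Evans function $D(\sigma)$, the determinant of local analytic bases of $E_+$ and $E_-$. These zeros are isolated, because Eqs. (A3) and (A4) also hold for decaying solutions and exclude large negative $\sigma$.

We now truncate the corner by imposing $u=w=0$ at $s=\pm S$, following the standard approximation argument of Ref. [14]. A growing solution of the limiting system at $+\infty$ obeys

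$$
u_{ss}-(\nu_1+\nu_2)u_s+\nu_1\nu_2u=0,\qquad w=u_{ss}+cu_s,
$$

with $\operatorname{Re}\nu_{1,2}>0$. Where $u=0$, we have $w=(\nu_1+\nu_2+c)u_s$. Hence $u=w=0$ at one point forces this solution to vanish.

For large $S$, the boundary plane is thus transversal to the growing solutions, and it is a graph of bounded slope over the decaying ones. Transported from $S$ to $0$, this graph flattens exponentially and converges to $E_+$, locally uniformly in $\sigma$. The same holds at $-S$. The normalized determinants of the truncated problems converge to $D$, so every zero of $D$ is a limit of their eigenvalues.

Each truncated problem is Eq. (4) with $u=p=0$ at the ends of a $\theta$-interval shorter than $\pi$. By the lemma of Appendix B, its eigenvalues are positive. Hence $D$ has no zero outside $[0,\infty)$, which proves the claim.

## Appendix E: Stability of large condensates

Suppose that a sequence of condensates with $\delta\to0$ has eigenvalues $\sigma\ne0$ with $\operatorname{Re}\sigma\le0$. We allow their potentials to vary, provided that they converge in $C^2$ to a smooth generic $V$. We shift each so that its nodes are the multiples of $a$.

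Let $d(\theta)$ be the distance to the nearest node, and let $C$ denote constants that are uniform along the sequence. Since $\kappa\asymp\delta+d$,

$$
\ell\asymp\ln\frac1\delta,\quad R\asymp\delta^{-2},\quad\oint\rho d^2\le C,\quad\oint\rho^3d^2\le C\ell .\tag{E1}
$$

The point-mass limit (C3) holds along the sequence as before. Normalize as in Eq. (A4), and set $U=\oint|u|$ and $Z=\max(|\sigma|,P^2)$. By Eq. (A4), $\sigma$ and $P$ are bounded.

*Step 1: $U\to0$.* On compact sets between the nodes, $u$ and $p$ are bounded in $L^2$ and solve Eq. (4) with convergent coefficients. A subsequence converges locally uniformly to a solution of the corner problem. By Fatou's lemma, the limit satisfies (D1), so it vanishes. The region $d<\eta$ contributes at most $(\int_{d<\eta}\kappa)^{1/2}\le C\eta^{1/2}$ to $U$. Since $\eta$ is arbitrary, $U\to0$.

*Step 2: $Z\le C\delta^2U^2$.* Let $p_I$ be the linear interpolant of $p$ between nodes. Then $p-p_I=-\sigma G(\rho u)$, where $G$ is the Dirichlet Green's operator of $-\partial_\theta^2$ on each cell. Its kernel is symmetric and obeys $0\le G(\theta,x)\le d(\theta)$. Therefore

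$$
\Big|\oint\bar u\,(p-p_I)\Big|\le|\sigma|\,U\oint\rho\,d\,|u|\le C|\sigma|U=o(Z).
$$

Let $p_*$ be the largest nodal value of $|p|$. Within a distance $\delta$ of that node, $\rho\ge1/(C\delta)$, so $|p|\le C\delta P$ at some point there. Also, $p'$ has zero mean, so $|p'|\le\oint|p''|\le|\sigma|\sqrt{n\ell}$. Hence

$$
p_*\le C\delta P+\delta|\sigma|\sqrt{n\ell}.
$$

Since $\delta\sqrt\ell\to0$, Eq. (A4) gives $Z\le p_*U+o(Z)\le C\delta U\sqrt Z+o(Z)$, which proves the bound.

*Step 3: $U^2\le C/\ell$.* Let $u_I$ be the sinusoidal interpolant of $u$ between nodes. The Dirichlet Green's function of $-\partial_\theta^2-1$ on a cell is bounded by $Cd(x)$. Using Eq. (E1) and Step 2,

$$
\|u-u_I\|_\infty\le C\oint d\,\rho^3|p|\le CP\sqrt\ell\le C\delta\sqrt\ell\,U=o(\|u\|_\infty).
$$

The size and the slope of $u_I$ are bounded by $C$ times its largest nodal modulus. Thus $|u|\ge\|u\|_\infty/C$ on a neighborhood of fixed width around one node. The normalization gives $1\ge\ell\|u\|_\infty^2/C$, and the bound follows.

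Steps 2 and 3 show that $\sigma\ell R$ is bounded. By Appendix C, $\sigma$ is then either exactly zero or has $\sigma\ell R$ close to some $s_k>0$. This contradiction proves Result 2(b).

For Result 2(d), suppose that potentials converging in $C^2$ to a generic potential with a mirror axis each have a condensate that is not stable. Along a subsequence, $\delta$ has a limit in $[0,\infty]$. The limit zero has just been excluded. For any other limit, the rescaled $\rho$ converges uniformly to that of a mirror-symmetric condensate or a circle. Both are stable, which contradicts the openness shown in Appendix C.

## Appendix F: Construction of an unstable condensate

Choose four cyclically ordered points $x_1,\dots,x_4$ in one period, with consecutive gaps $g_1,\dots,g_4$ that sum to $a$. In Eq. (C1), let $m_1$ have unit masses at $x_1,x_3$, and let $m_3$ have unit masses at $x_2,x_4$. We seek $a$-periodic solutions with $\sigma\ne0$, and write $u_i=u(x_i)$, $p_i=p(x_i)$ and $\Gamma_i=\Gamma(g_i)$.

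Integrating $p''$ gives $u_3=-u_1$. The piecewise linear function $p$ then satisfies

$$
p_2-p_4=\frac{\sigma u_1}{a}\,(g_1g_3-g_2g_4).\tag{F1}
$$

The equation for $u$ gives $u_1=\Gamma_1p_2+\Gamma_4p_4$ and $u_3=\Gamma_2p_2+\Gamma_3p_4$. Up to normalization, $u_1+u_3=0$ requires $p_2=\Gamma_3+\Gamma_4$ and $p_4=-\Gamma_1-\Gamma_2$. Using Eq. (A1) and $\sum_ig_i=a$,

$$
u_1=\Gamma_1\Gamma_3-\Gamma_2\Gamma_4=\frac{\sin g_1\sin g_3-\sin g_2\sin g_4}{4\sin^2(a/2)} .
$$

Equation (F1) therefore holds precisely for

$$
\sigma=\frac{4a\sin^2(a/2)\sum_i\Gamma_i}{(g_1g_3-g_2g_4)(\sin g_1\sin g_3-\sin g_2\sin g_4)} .\tag{F2}
$$

Take $(g_1,g_2,g_3,g_4)=(2y-\eta,\;y,\;2y,\;4y+\eta)$ with $y=a/9$. The first factor in the denominator is $-3y\eta$. At $\eta=0$, the second factor is $2\sin y\,\sin2y\,(\cos y-\cos2y)>0$. Thus $\sigma<0$ for small $\eta>0$. The determinant $\Delta_0$ is a polynomial of degree at most two, whose zeros are $0$ and (F2), so both are simple.

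To realize these measures by a smooth contour, take a nonzero smooth bump function $\psi\ge0$ of compact support, and extend

$$
\rho_\epsilon=\epsilon+\frac1\epsilon\sum_{i=1,3}\psi\Big(\frac{\theta-x_i}{\epsilon}\Big)+\frac1{\epsilon^3}\sum_{i=2,4}\psi\Big(\frac{\theta-x_i}{\epsilon^4}\Big)\tag{F3}
$$

with period $a$. As $\epsilon\to0$,

$$
\rho_\epsilon\,d\theta\to\Big(\int\psi\Big)m_1,\qquad \epsilon^5\rho_\epsilon^3\,d\theta\to\Big(\int\psi^3\Big)m_3 .
$$

By Appendix C, for small $\epsilon$ there is a simple eigenvalue with negative real part. It is real, because $\Delta_0$ is real on the real axis and its nonreal zeros occur in conjugate pairs.

This eigenvalue survives a small perturbation that gives $\rho_\epsilon$ a unique nondegenerate global maximum per period. With $\kappa=1/\rho_\epsilon$, the current $j_A=\beta\kappa\kappa'$ has the generic potential $V=\text{const}-\kappa^2/2$. Its steady contour at the corresponding area is the one just constructed.

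Finally, fix any $n$-fold symmetric current. The set of stable areas is open, and so is the set of areas with an eigenvalue $\operatorname{Re}\sigma<0$. Between a point of each set lies an area that belongs to neither. At that area there is a nonzero eigenvalue on the imaginary axis, together with its complex conjugate. This completes the proof of Result 4.

## References

[1] B. Liebchen and D. Levis, EPL **139**, 67001 (2022).

[2] V. Soni *et al.*, Nat. Phys. **15**, 1188 (2019).

[3] B. Wang, P. Pietzonka, and F. Jülicher, *Edge Currents Shape Condensates in Chiral Active Matter*, Phys. Rev. Res. **8**, 043093 (2026); arXiv:2603.20064.

[4] K. Blom and U. Thiele, arXiv:2607.27305.

[5] S. Bureković, S. J. Kole, A. Maitra, and C. Nardini, arXiv:2607.12045.

[6] M. Siegert and M. Plischke, Phys. Rev. Lett. **73**, 1517 (1994).

[7] P. Kuhn and J. Krug, arXiv:cond-mat/0405068.

[8] W. W. Mullins, J. Appl. Phys. **28**, 333 (1957).

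[9] C. M. Elliott and H. Garcke, Adv. Math. Sci. Appl. **7**, 467 (1997); J. Escher, U. F. Mayer, and G. Simonett, SIAM J. Math. Anal. **29**, 1419 (1998).

[10] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002); A. Pinkus, "Spectral properties of totally positive kernels and matrices," in *Total Positivity and Its Applications* (Kluwer, 1996).

[11] J. S. Langer, Ann. Phys. (N.Y.) **65**, 53 (1971); K. Kawasaki and T. Ohta, Physica A **116**, 573 (1982).

[12] J. Prüss, G. Simonett, and R. Zacher, J. Differ. Equ. **246**, 3902 (2009); arXiv:0807.1539.

[13] M. A. Naimark, *Linear Differential Operators*, Part I (Ungar, 1967).

[14] W.-J. Beyn and J. Lorenz, Numer. Funct. Anal. Optim. **20**, 201 (1999); B. Sandstede and A. Scheel, Physica D **145**, 233 (2000).
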